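\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Rn}{\mathscr{R}_n}
\newcommand{\R}{\mathscr{R}^\Lambda_n}
\newcommand{\Rx}[1][n]{\widetilde{\mathscr{R}}_{#1}}
\newcommand{\Par}[1][n]{\mathscr{P}^\Lambda_{#1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ep}{\varepsilon}
\def\s{\mathsf{s}}
\def\t{\mathsf{t}}
\def\u{\mathsf{u}}
\def\v{\mathsf{v}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Std}{Std}
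\DeclareMathOperator{\Shape}{Shape}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the Integral Basis Theorem]
{A short proof of the Integral Basis Theorem for cyclotomic
Khovanov-Lauda-Rouquier algebras of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Ge Li's theorem that the Hu-Mathas
elements $\psi_{\s\t}$ form a graded cellular basis over $\Z$ of the cyclotomic
Khovanov-Lauda-Rouquier algebra $\R$ of type A. Torsion is excluded by raising
the level of~$\Lambda$. The proof is uniform in $e$ and uses no straightening
relations, no Hecke algebras and no categorification.
\end{abstract}

\keywords{Khovanov-Lauda-Rouquier algebras, cellular basis, seminormal form}

\maketitle

\section{Introduction}

The \textbf{quiver Hecke algebras} $\Rn$ of Khovanov and Lauda~\cite{KL} and
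Rouquier~\cite{Ro} are graded algebras defined over $\Z$ by generators and
relations. Every dominant weight $\Lambda$ determines a cyclotomic quotient $\R$
of~$\Rn$. It is easy to write down a basis of $\Rn$. It is much harder to do so
for $\R$, because the relations give little direct control over the ideal being
factored out.

Consider the linear quiver ($e=0$) or the cyclic quiver with $e\ge2$ vertices.
Over suitable fields, Brundan and Kleshchev~\cite{BK} identified $\R$ with a
cyclotomic Hecke algebra, and Hu and Mathas~\cite{HM1} used this to construct a
graded cellular basis $\{\psi_{\s\t}\}$. No such Hecke algebra is available in
characteristic $p$ when $p$ is a proper divisor of $e>0$, so their work left
open whether $\R(\Z)$ has torsion. Li settled the question.

\begin{Theorem}[Li~{\cite[Theorem 1.1]{Li}}]\label{main}
Suppose that $e\in\{0,2,3,\dots\}$ and that $\Lambda$ is a dominant weight of
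level~$\ell$. The set
$\{\psi_{\s\t}\mid \lambda\in\Par,\ \s,\t\in\Std(\lambda)\}$
is a graded cellular basis of $\R(\Z)$ for the dominance order. In particular,
$\R(\Z)$ is a free $\Z$-module of rank $\ell^nn!$.
\end{Theorem}

By base change the same holds over every commutative ring.

Li's proof is a long diagrammatic induction which straightens the products
$\psi_{\s\t}y_r$ and $\psi_{\s\t}\psi_r$. It takes linear independence, and the
whole case $e=2$, from~\cite{HM1}. Bowman~\cite{Bo} and Mathas and
Tubbenhauer~\cite{MT} later obtained integral cellular bases by working in the
larger weighted diagram algebras of Webster~\cite{We}. The work closest to ours
is that of Evseev and Mathas~\cite{EM}, which develops ideas
from~\cite{HM1,HM2}. They deform $\R$ to a generically semisimple algebra and
compare two families of $\psi$-elements with a seminormal basis. Semisimple
representations cannot detect torsion, so a method of this kind needs a separate
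argument for freeness. One is supplied by the projectivity theorem at the heart
of Kang and Kashiwara's proof of the cyclotomic categorification
conjecture~\cite{KK}; see also~\cite[\S2]{APS}.

The point of this paper is that the seminormal representations do suffice,
provided that the level is allowed to vary. The proof has two steps.

First, we deform $\Rn$ to a $\Z[x]$-algebra $\Rx$, and show that lifts of the
$\psi_{\s\t}$ form a basis of the \emph{image} of $\Rx$ in its seminormal
representation. For this we pair them with a second family of elements, using a
trace form. The values of the form are sums of residues of quotients of monic
polynomials, so they lie in $\Z[x]$, and the Gram determinant is~$\pm1$.

Second, given a homogeneous element of $\Rx$, we put many new entries in front
of the multicharge. The seminormal representation then becomes faithful in the
degree concerned, so the first step expands our element \emph{in $\Rx$ itself}.
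On passing to $\R$, the terms which involve a new component vanish by the
cyclotomic relation, and the other terms are multiples of the
original~$\psi_{\s\t}$. Hence the $\psi_{\s\t}$ span~$\R(\Z)$.

The ingredients of the first step are not new. The deformation, its seminormal
form, the two families and their pairing under a trace form are, up to
normalisation, those of~\cite{EM}. The rational function that we use to evaluate
the form is a version of Kerov's~\cite{Ke}, and removing one strand at a time is
also how the symmetrising form of~\cite{SVV} is built. The second step reverses
the last section of~\cite{Li}. There Li deduces a basis of $\Rn$ from
Theorem~\ref{main} by letting the level tend to infinity, and notes which of its
elements lie in the cyclotomic ideal. Our contribution is the observation that
this limit needs only the images in the seminormal representations, so that it
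can be used to prove Theorem~\ref{main}, together with a direct treatment of
these images.

We quote no theorem about KLR algebras. From combinatorics we use the basic
properties of reduced expressions, the fact that conjugation reverses the
dominance order, and the Robinson-Schensted identity
$\sum_{\lambda\in\Par}|\Std(\lambda)|^2=\ell^nn!$.

Section~2 contains the definitions. Section~3 carries out the first step and
Section~4 the second.

\section{Khovanov-Lauda-Rouquier algebras and tableaux}

This section defines the algebras, records the tableau combinatorics that we
need, and introduces the elements $\psi_{\s\t}$ and their lifts.

\subsection{The algebras and their deformation}

Let $n\ge1$, $e\in\{0,2,3,\dots\}$ and $I=\Z/e\Z$, and let $x$ be an
indeterminate. For $i,j\in I$ put
$a_{ij}=2\delta_{ij}-\delta_{i,j+1}-\delta_{j,i+1}$ and
\[
Q_{ij}(u,v)=(1-\delta_{ij})\,(v-u-x)^{\delta_{j,i+1}}(u-v-x)^{\delta_{i,j+1}}.
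\]
Then $Q_{ij}(u,v)=Q_{ji}(v,u)$. Let $s_r=(r,r+1)\in\Sym_n$.

\begin{Definition}
Let $\Rx$ be the $\Z[x]$-algebra generated by $\psi_1,\dots,\psi_{n-1}$,
$y_1,\dots,y_n$ and orthogonal idempotents $e(\bi)$, for $\bi\in I^n$, with
sum~$1$, subject to the relations
\begin{gather}
y_re(\bi)=e(\bi)y_r,\qquad \psi_re(\bi)=e(s_r\bi)\psi_r,\qquad
y_ry_k=y_ky_r,\label{rel1}\\
\psi_ry_k=y_k\psi_r\quad(k\ne r,r+1),\qquad
\psi_r\psi_k=\psi_k\psi_r\quad(|r-k|>1),\label{rel2}\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)
=\delta_{i_ri_{r+1}}e(\bi),\label{rel3}\\
\psi_r^2e(\bi)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\label{rel4}\\
\begin{aligned}
&(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)\\
&\qquad=\delta_{i_ri_{r+2}}
\frac{Q_{i_ri_{r+1}}(y_r,y_{r+1})-Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})}
{y_{r+2}-y_r}\,e(\bi).
\end{aligned}\label{rel5}
\end{gather}
It is graded by $\deg e(\bi)=0$, $\deg x=\deg y_r=2$ and
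$\deg\psi_re(\bi)=-a_{i_ri_{r+1}}$. The
\textbf{Khovanov-Lauda-Rouquier algebra} over $\Z$ is $\Rn=\Rx/x\Rx$.
\end{Definition}

The fraction in \eqref{rel5} is a polynomial, and at $x=0$ these are exactly the
relations in~\cite{Li}. When $e=0$ the set $I^n$ is infinite, and as usual we
mean the direct sum, over the $\Sym_n$-orbits on $I^n$, of the algebras obtained
by restricting $\bi$ to one orbit. Let $*$ be the anti-automorphism which fixes
the generators.

Fix a \textbf{multicharge} $\kappa=(\kappa_1,\dots,\kappa_\ell)\in I^\ell$. The
corresponding dominant weight $\Lambda$, of level $\ell$, is given by
$(\Lambda,\alpha_i)=\#\{l\mid\kappa_l=i\}$.

\begin{Definition}
The \textbf{cyclotomic Khovanov-Lauda-Rouquier algebra} $\R=\R(\Z)$ is the
quotient of $\Rn$ by the relations $y_1^{(\Lambda,\alpha_{i_1})}e(\bi)=0$, for
$\bi\in I^n$.
\end{Definition}

Given a reduced expression $w=s_{r_1}\cdots s_{r_p}$, write
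$\psi_w=\psi_{r_1}\cdots\psi_{r_p}$. We need only the easy half of the basis
theorem of~\cite{KL,Ro}.

\begin{Lemma}\label{pbw}
Choose any reduced expression for each $w\in\Sym_n$. Then $\Rx$ is spanned over
$\Z[x]$ by the elements $\psi_wy_1^{k_1}\cdots y_n^{k_n}e(\bi)$.
\end{Lemma}

\begin{proof}
Modulo words with fewer $\psi$'s, the relations allow us to move the $y_k$ to
the right, to apply braid moves to the $\psi_r$, and to replace $\psi_r^2$ by
zero. Braid moves connect all reduced expressions of a permutation, and they
turn a non-reduced word into one with two equal adjacent letters. The Lemma
follows by induction on the number of $\psi$'s.
\end{proof}

\subsection{Tableaux and contents}

Let $\Par[m]$ be the set of $\ell$-tuples of partitions of total size~$m$. We
always have $m\le n$. Identify $\lambda\in\Par[m]$ with its set of
\textbf{nodes} $(a,b,l)$, where $1\le b\le\lambda^{(l)}_a$. The node
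$A=(a,b,l)$ has \textbf{residue} and \textbf{content}
\[
\res A=\kappa_l+b-a\in I,\qquad c(A)=b-a-(2n+2)l\in\Z,
\]
and we put $x_A=c(A)x$. The term $(2n+2)l$ serves only to keep the components
apart. Write $\Add_i\lambda$ and $\Rem_i\lambda$ for the sets of addable and
removable nodes of $\lambda$ of residue~$i$.

Order the rows from the first component to the last, and from top to bottom in
each component. Order the columns from the last component to the first, and from
left to right in each component. Then $\mu$ \textbf{dominates} $\lambda$,
written $\mu\unrhd\lambda$, if every initial segment of the rows contains at
least as many nodes of $\mu$ as of~$\lambda$. Since conjugation reverses
dominance, the same condition on columns is equivalent to $\mu\unlhd\lambda$.

Let $\Std(\lambda)$ be the set of \textbf{standard $\lambda$-tableaux}, the
fillings of $\lambda$ by $1,\dots,m$ which increase along rows and down columns.
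For $\s\in\Std(\lambda)$ let $\s(k)$ be the node containing $k$, let $\s|_k$ be
the subtableau containing $1,\dots,k$, and let
$\res\s=(\res\s(1),\dots,\res\s(m))$. The symmetric group acts on tableaux from
the right, by permuting entries.

Let $\t^+_\lambda$ be the tableau obtained by filling the rows of $\lambda$ in
order, and $\t^-_\lambda$ the one obtained by filling the columns in order.
Throughout, $\ep$ is one of the signs $+$ and $-$, whereas $\pm$ denotes a sign
that we do not need to know. Define the permutation $d^\ep(\s)$ by
$\s=\t^\ep_\lambda d^\ep(\s)$, and fix an arbitrary reduced expression for it.

\begin{Lemma}\label{comb}
Let $\lambda\in\Par[m]$ and $\s\in\Std(\lambda)$.
\begin{enumerate}
\item[(a)] The addable and removable nodes of $\lambda$ have pairwise distinct
contents. If $A\ne B$ are both addable or both removable, then
$|c(A)-c(B)|\ge2$, and the one with the larger content lies in the earlier row
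and in the later column.
\item[(b)] If $0<|k-k'|\le2$ then $c(\s(k))\ne c(\s(k'))$.
\item[(c)] Let $d^\ep(\s)=s_{r_1}\cdots s_{r_p}$ be reduced and put
$\s_j=\t^\ep_\lambda s_{r_1}\cdots s_{r_j}$. Then every $\s_j$ is standard, and
the nodes $A=\s_{j-1}(r_j)$ and $B=\s_{j-1}(r_j+1)$ satisfy
$\ep(c(A)-c(B))\ge2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All nodes in question have $|b-a|\le n$, so the contents in one component exceed
those in any later component by at least~$2$. Within a component, addable and
removable nodes alternate along the rim, with contents strictly decreasing from
top right to bottom left. This gives~(a). Two nodes on the same diagonal are
opposite corners of a square with at least four nodes, so their entries differ
by at least~$3$. This gives~(b).

In (c), each step reverses the order of the entries in exactly one pair of
nodes, and a reduced expression reverses no pair twice. Two nodes in the same
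row or column are in the same order in $\t^\ep_\lambda$ and in $\s$, so they are
never reversed. Hence every $\s_j$ is standard. It follows that $A$ and $B$ are
both addable nodes of the shape of $\s_{j-1}|_{r_j-1}$. As $A$ has the smaller
entry in $\t^\ep_\lambda$, the inequality follows from~(a).
\end{proof}

\subsection{The elements $\psi_{\s\t}$}

Suppose that $\s$ is standard, and put $N=\s(k)$, $i=\res N$ and
$\mu=\Shape(\s|_{k-1})$. Define
\begin{align*}
\mathscr A^\ep_\s(k)&=\{A\in\Add_i\mu\mid\ep(c(N)-c(A))>0\},\\
\mathscr B^\ep_\s(k)&=\{B\in\Rem_i\mu\mid\ep(c(N)-c(B))>0\}.
\end{align*}
Adding $N$ affects the addability or removability only of $N$ and its
neighbours, and the neighbours have residues $i\pm1\ne i$. So these sets are
unchanged if $\mu$ is replaced by $\Shape(\s|_k)$. By Lemma~\ref{comb}(a), for
$\ep=+$ the inequalities say that $A$ and $B$ lie in later rows than~$N$. The
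\textbf{degree} of $\s$, introduced in~\cite{BKW}, is
\[
\deg\s=\sum_k\bigl(|\mathscr A^+_\s(k)|-|\mathscr B^+_\s(k)|\bigr).
\]

\begin{Definition}\label{psi}
For $\lambda\in\Par$ and $\s,\t\in\Std(\lambda)$ define homogeneous elements of
$\Rx$ by
\[
m^\ep_\lambda=e(\res\t^\ep_\lambda)\prod_{k=1}^n\
\prod_{A\in\mathscr A^\ep_{\t^\ep_\lambda}(k)}(y_k-x_A),
\qquad
\psi^\ep_{\s\t}=\psi^*_{d^\ep(\s)}\,m^\ep_\lambda\,\psi_{d^\ep(\t)}.
\]
Let $\psi_{\s\t}$ be the image of $\psi^+_{\s\t}$ in $\R$.
\end{Definition}

At $x=0$ the element $m^+_\lambda$ becomes the element $e_\lambda y_\lambda$
of~\cite{HM1,Li}, so the $\psi_{\s\t}$ are the Hu-Mathas elements. Following
\cite{GL,HM1}, to say that they form a \textbf{graded cellular basis} for the
dominance order means the following.
\begin{enumerate}
\item[(C1)] They form a $\Z$-basis of $\R$.
\item[(C2)] For $X\in\R$ and $\t\in\Std(\lambda)$ there are scalars $r_\v$ such
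that, for all $\s\in\Std(\lambda)$, we have
$\psi_{\s\t}X\equiv\sum_{\v\in\Std(\lambda)}r_\v\psi_{\s\v}$ modulo the span of
the basis elements of shapes $\mu\rhd\lambda$.
\item[(C3)] $\psi_{\s\t}^*=\psi_{\t\s}$, and $\psi_{\s\t}$ is homogeneous of
degree $\deg\s+\deg\t$.
\end{enumerate}

\begin{Remark}
The formula for the residue printed in~\cite{Li} has $a-b$ in place of $b-a$,
although the calculations there use our convention. The two are interchanged by
the automorphism $e(\bi)\mapsto e(-\bi)$, $y_r\mapsto-y_r$,
$\psi_r\mapsto-\psi_r$ of $\Rn$, which replaces $\kappa$ by $-\kappa$ and
matches the $\psi_{\s\t}$ up to sign. So the choice does not affect
Theorem~\ref{main}.
\end{Remark}

\section{Integral Basis Theorem I: the seminormal image}

In this section we prove the analogue of Theorem~\ref{main} for the image of
$\Rx$ in a product of matrix algebras. Let $K=\CC(x^{1/2})$, and let $V^\lambda$
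be the $K$-vector space with basis $\{\xi_\s\mid\s\in\Std(\lambda)\}$. We write
vectors as columns in this basis, and set $\xi_\s=0$ if $\s$ is not standard.
Put
\[
M=\bigoplus_{\lambda\in\Par}\operatorname{End}_K(V^\lambda),
\qquad
f_i(z)=\prod_{l:\,\kappa_l=i}(z-x_{(1,1,l)}).
\]

\begin{Theorem}\label{image}
There is a $\Z[x]$-algebra homomorphism $\rho\colon\Rx\to M$ such that:
\begin{enumerate}
\item[(a)] $\ker\rho$ is a graded ideal containing all the elements
$f_{i_1}(y_1)e(\bi)$;
\item[(b)] the elements $\rho(\psi^+_{\s\t})$ form a $\Z[x]$-basis of
$\rho(\Rx)$;
\item[(c)] this basis satisfies \textup{(C2)}, with scalars in $\Z[x]$.
\end{enumerate}
\end{Theorem}

\subsection{The seminormal representation}

Put $g_{ij}(u,v)=Q_{ij}(u,v)-\delta_{ij}(u-v)^{-2}$, so that
\begin{equation}\label{g}
g_{ij}(u,v)=g_{ji}(v,u)
=\pm\frac{(u-v-x)^{\delta_{i,j+1}}(u-v+x)^{\delta_{i,j-1}}}
{(u-v)^{2\delta_{ij}}}.
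\end{equation}
For nodes $A$ and $B$ with residues $i$ and $j$ and with different contents, let
$g(A,B)=g_{ij}(x_A,x_B)\in\Q x^{-a_{ij}}$. This is symmetric in $A$ and $B$. It
is zero if $A$ and $B$ are neighbours in a row or column, and it is non-zero if
$|c(A)-c(B)|\ge2$. For each such pair fix a square root
\[
\beta(A,B)=\beta(B,A)\in\CC x^{-a_{ij}/2}
\]
of $g(A,B)$. For a standard tableau $\s$ with $\res\s=\bi$ define
\begin{gather*}
e(\bj)\xi_\s=\delta_{\bi\bj}\xi_\s,\qquad
y_k\xi_\s=x_{\s(k)}\xi_\s,\qquad
\phi_r\xi_\s=\beta(\s(r),\s(r+1))\,\xi_{\s s_r},\\
h_{ab}\,\xi_\s=\frac{\delta_{i_ai_b}}{x_{\s(b)}-x_{\s(a)}}\,\xi_\s
\quad(0<|a-b|\le2),\qquad
\psi_r=\phi_r+h_{r,r+1}.
\end{gather*}
These operators are well defined by Lemma~\ref{comb}(b).

\begin{Proposition}\label{semi}
For $m\le n$ and $\lambda\in\Par[m]$ these formulas make $V^\lambda$ an
$\Rx[m]$-module. The matrix of $X^*$ is the transpose of the matrix of $X$. If
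$X$ is homogeneous of degree $d$ then its matrix has entries in $\CC x^{d/2}$.
\end{Proposition}

\begin{proof}
Once the relations are checked, the last two claims follow because they hold for
the generators.

If $\s$ is standard and $\s s_r$ is not, then $\s(r)$ and $\s(r+1)$ are
neighbours, so $\beta(\s(r),\s(r+1))=0$. It follows that
$\phi_r^2\xi_\s=g(\s(r),\s(r+1))\xi_\s$, and that $\phi_r$ and $\phi_k$ commute
when $|r-k|>1$. It also follows that, if $A,B,C$ contain $r,r+1,r+2$ in $\s$,
then $\phi_r\phi_{r+1}\phi_r$ and $\phi_{r+1}\phi_r\phi_{r+1}$ both send
$\xi_\s$ to
\[
\beta(A,B)\beta(A,C)\beta(B,C)\,\xi_{\s s_rs_{r+1}s_r}.
\]
Moving $\phi_r$ past $e(\bi)$, $y_k$ or $h_{ab}$ applies $s_r$ to the indices,
as long as the resulting operator is defined. Relations
\eqref{rel1}--\eqref{rel3} are now immediate. Since $h_{r+1,r}=-h_{r,r+1}$, we
have $\psi_r^2=\phi_r^2+h_{r,r+1}^2$, which is~\eqref{rel4}.

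For \eqref{rel5}, write $1,2,3$ in place of $r,r+1,r+2$. Expanding, and moving
the $h_{ab}$ to the right, gives
\begin{align*}
\psi_1\psi_2\psi_1
&=\phi_1\phi_2\phi_1+\phi_1\phi_2h_{12}+\phi_2\phi_1h_{23}\\
&\qquad+\phi_1h_{12}(h_{23}-h_{13})+\phi_2h_{12}h_{13}
+\phi_1^2h_{13}+h_{12}^2h_{23},\\
\psi_2\psi_1\psi_2
&=\phi_2\phi_1\phi_2+\phi_1\phi_2h_{12}+\phi_2\phi_1h_{23}\\
&\qquad+\phi_1h_{13}h_{23}+\phi_2h_{23}(h_{12}-h_{13})
+\phi_2^2h_{13}+h_{12}h_{23}^2.
\end{align*}
We have $h_{12}h_{23}=h_{13}(h_{12}+h_{23})$, both sides being zero unless the
three residues agree. So the first five terms of the two expansions are equal,
and the difference is
\[
h_{13}(\phi_1^2+h_{12}^2-\phi_2^2-h_{23}^2)=h_{13}(\psi_1^2-\psi_2^2).
\]
By \eqref{rel4}, this is the right hand side of \eqref{rel5}.
\end{proof}

Let $\rho\colon\Rx\to M$ be the resulting homomorphism. Its kernel is graded
because the powers of $x^{1/2}$ are linearly independent over~$\CC$. The kernel
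contains $f_{i_1}(y_1)e(\bi)$ because $\s(1)$ always has the form $(1,1,l)$.
This proves Theorem~\ref{image}(a).

\subsection{An integral trace form}

For a multipartition $\mu$ and $i\in I$ put
\[
\Phi_{\mu,i}(z)=f_i(z)\prod_{N\in\mu}g_{i,\res N}(z,x_N).
\]
We claim that
\begin{equation}\label{Phi}
\Phi_{\mu,i}(z)
=\pm\frac{\prod_{A\in\Add_i\mu}(z-x_A)}{\prod_{B\in\Rem_i\mu}(z-x_B)}.
\end{equation}
This is clear when $\mu$ is empty. When a node $N$ is added, it changes from
addable to removable. On each of the two adjacent diagonals exactly one change
occurs: either a node becomes addable or a node stops being removable. Nothing
else changes. By~\eqref{g}, the right hand side of \eqref{Phi} is therefore
multiplied by $\pm g_{i,\res N}(z,x_N)$, which proves the claim.

By Lemma~\ref{comb}(a) there is no cancellation in \eqref{Phi}, and all zeros
and poles are simple. For a standard tableau $\s$ with $\res\s=\bi$ we can
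therefore define non-zero elements of $\Q(x)$ by
\[
\sigma_\s=\prod_k\Phi'_{\Shape(\s|_{k-1}),\,i_k}(x_{\s(k)}),
\qquad
\gamma^\ep_\s=\prod_k
\frac{\prod_{A\in\mathscr A^\ep_\s(k)}(x_{\s(k)}-x_A)}
{\prod_{B\in\mathscr B^\ep_\s(k)}(x_{\s(k)}-x_B)},
\]
where the prime denotes the derivative with respect to $z$.

\begin{Lemma}\label{gamma}
Let $\s\in\Std(\lambda)$.
\begin{enumerate}
\item[(a)] The element $\sigma_\lambda=\sigma_\s$ depends only on $\lambda$, and
$\gamma^+_\s\gamma^-_\s=\pm\sigma_\lambda$.
\item[(b)] Suppose that $\s s_r$ is standard and that $A=\s(r)$ and $B=\s(r+1)$
satisfy $\ep(c(A)-c(B))\ge2$. Then
$\gamma^\ep_{\s s_r}=\pm g(A,B)\gamma^\ep_\s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
To each node $N=\s(k)$ attach the function
$\Phi_{\Shape(\s|_{k-1}),\res N}(z)$, which vanishes at~$x_N$. Suppose that
$\s s_r$ is standard, and let $A=\s(r)$ and $B=\s(r+1)$. On passing from $\s$ to
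$\s s_r$, the function attached to $A$ is multiplied by
$g_{\res A,\res B}(z,x_B)$, the function attached to $B$ is divided by
$g_{\res B,\res A}(z,x_A)$, and the other functions do not change. Hence
$\sigma_{\s s_r}=\sigma_\s\,g(A,B)/g(B,A)=\sigma_\s$. By Lemma~\ref{comb}(c)
such steps connect all of $\Std(\lambda)$. The identity
$\gamma^+_\s\gamma^-_\s=\pm\sigma_\s$ is immediate from \eqref{Phi}. This
proves~(a).

Up to sign, the contribution of $N$ to $\gamma^\ep_\s$ is obtained from the
function attached to $N$ by keeping those linear factors $z-ax$, of the
numerator and denominator, for which $\ep(c(N)-a)>0$, and then setting $z=x_N$.
In~(b), the factors gained at $A$ have $|a-c(B)|\le1$, so all of them are kept.
The factors lost at $B$ have $|a-c(A)|\le1$, so none of them is kept. This
proves~(b).
\end{proof}

For $0\le m\le n$ and $X\in\Rx[m]$, where $\Rx[0]=\Z[x]$, define
\[
\tau_m(X)=\sum_{\lambda\in\Par[m]}\frac{\tr(X,V^\lambda)}{\sigma_\lambda}.
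\]

\begin{Example}
Let $e=2$ and $\kappa=(0)$, and put $z_0=x_{(1,1,1)}$. Then
$\Phi_{(1),1}(z)=-(z-z_0-x)(z-z_0+x)$, so $\sigma_{(2)}=-2x$ and
$\sigma_{(1,1)}=2x$. For a polynomial $p$ over $\Z[x]$,
\[
\tau_2\bigl(p(y_2)e(0,1)\bigr)=-\frac{p(z_0+x)-p(z_0-x)}{2x}.
\]
This divided difference lies in $\Z[x]$. The next result shows that the
denominators always cancel.
\end{Example}

\begin{Proposition}\label{trace}
We have $\tau_m(\Rx[m])\subseteq\Z[x]$ for $0\le m\le n$.
\end{Proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Every element of $\Sym_m$
has a reduced expression containing $s_{m-1}$ at most once. So by
Lemma~\ref{pbw} it is enough to consider the elements
$Y_1\psi_{m-1}^qy_m^kY_2\,e(\bi)$, where $q\in\{0,1\}$ (and $q=0$ if $m=1$), and
where $Y_1$ and $Y_2$ are words in $\psi_1,\dots,\psi_{m-2}$ and
$y_1,\dots,y_{m-1}$. As $\tau_m$ is a combination of traces, we may move $Y_1$
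to the right hand end. It therefore suffices to treat
\[
X=\psi_{m-1}^q\,y_m^k\,\theta_i(Y),\qquad
i\in I,\quad\bj\in I^{m-1},\quad Y\in e(\bj)\Rx[m-1],
\]
where $\theta_i\colon\Rx[m-1]\to\Rx[m]$ appends $i$ to every residue sequence.

The element $\theta_i(Y)$ kills $\xi_\s$ unless $\res\s(m)=i$. In that case it
acts as $Y$ acts on $\xi_{\s|_{m-1}}$, leaving $m$ in place. Since $\phi_{m-1}$
moves $m$, replacing $\psi_{m-1}$ by $h_{m-1,m}$ does not alter the diagonal
entries of~$X$. In particular $\tau_m(X)=0$ if $q=1$ and $j_{m-1}\ne i$. In all
other cases, using $\sigma_{\mu\cup\{A\}}=\sigma_\mu\Phi'_{\mu,i}(x_A)$, we get
\begin{equation}\label{sum}
\tau_m(X)=\sum_{\mu\in\Par[m-1]}\
\sum_{\substack{\u\in\Std(\mu)\\ \res\u=\bj}}
\frac{Y_{\u\u}}{\sigma_\mu}
\sum_{A\in\Add_i\mu}\frac{x_A^k}{(x_A-x_{\u(m-1)})^q\,\Phi'_{\mu,i}(x_A)},
\end{equation}
where the $Y_{\u\u}$ are the diagonal entries of $Y$ on $V^\mu$. Now consider
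\[
F(z)=\frac{z^k}{(z-y_{m-1})^q\,f_i(z)\prod_{r<m}g_{ij_r}(z,y_r)}.
\]
By \eqref{g}, up to sign $F$ is a quotient of two monic polynomials in $z$ over
$\Z[x,y_1,\dots,y_{m-1}]$. Hence the coefficient $p$ of $z^{-1}$ in the
expansion of $F$ at $z=\infty$ belongs to $\Z[x,y_1,\dots,y_{m-1}]$.

Substituting $y_r=x_{\u(r)}$ turns $F$ into
$z^k(z-x_{\u(m-1)})^{-q}\,\Phi_{\mu,i}(z)^{-1}$. If $q=1$ then
$\u(m-1)\in\Rem_i\mu$, so by \eqref{Phi} this function has no pole at
$x_{\u(m-1)}$. Thus its finite poles are simple and lie among the $x_A$ with
$A\in\Add_i\mu$, and the innermost sum in \eqref{sum} is the sum of its
residues. By partial fractions this sum is $p(x_{\u(1)},\dots,x_{\u(m-1)})$.
Therefore $\tau_m(X)=\tau_{m-1}(pY)$, which lies in $\Z[x]$ by induction.
\end{proof}

\subsection{The Gram determinant}

We now compute enough of the matrices of the $\psi^\ep_{\s\t}$ to pair the two
families under~$\tau_n$.

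\begin{Lemma}\label{support}
Let $\lambda,\mu\in\Par$. The element $m^+_\lambda$ kills $V^\mu$ unless
$\mu\unrhd\lambda$, and $m^-_\lambda$ kills $V^\mu$ unless $\mu\unlhd\lambda$.
On $V^\lambda$ the element $m^\ep_\lambda$ multiplies $\xi_{\t^\ep_\lambda}$ by
$\gamma^\ep_{\t^\ep_\lambda}$ and kills the other basis vectors.
\end{Lemma}

\begin{proof}
Let $\t=\t^+_\lambda$, and suppose that $m^+_\lambda\xi_\u\ne0$ with
$\u\in\Std(\mu)$. Then $\res\u=\res\t$. We claim that no entry lies in a later
row in $\u$ than it does in~$\t$. If not, let $k$ be the smallest such entry,
and write $\t(k)=(a,b,l)$ and $A=\u(k)$. In $\u$, no entry smaller than $k$ lies
beyond row $a$ of component~$l$. As $\u$ is standard, either $A=(a+1,1,l)$ or
$A=(1,1,l')$ with $l'>l$. In both cases $A$ is an addable node of
$\Shape(\t|_k)$, with the same residue as $\t(k)$ and smaller content. So
$y_k-x_A$ is a factor of $m^+_\lambda$. It kills $\xi_\u$, a contradiction.

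The claim shows that $\mu\unrhd\lambda$. If $\mu=\lambda$ then every entry must
lie in the same row in $\u$ as in $\t$, so $\u=\t$. Finally,
$\mathscr B^+_\t(k)$ is empty for every $k$, because $\t(k)$ is in the last
non-empty row of $\t|_k$. Hence $m^+_\lambda\xi_\t=\gamma^+_\t\xi_\t$.

The proof for $m^-_\lambda$ is the same with columns in place of rows. The node
$A$ is then $(1,b+1,l)$, or $(1,1,l')$ with $l'<l$, and it has larger content
than $(a,b,l)$.
\end{proof}

For $\s\in\Std(\lambda)$ put
$\eta^\ep_\s=\psi^*_{d^\ep(\s)}\xi_{\t^\ep_\lambda}$. By Lemma~\ref{support} and
Proposition~\ref{semi},
\begin{equation}\label{rankone}
\psi^\ep_{\s\t}\text{ acts on }V^\lambda\text{ by the matrix }
\gamma^\ep_{\t^\ep_\lambda}\,\eta^\ep_\s(\eta^\ep_\t)^{T}.
\end{equation}

\begin{Lemma}\label{triangular}
Let $\s,\t\in\Std(\lambda)$. Then $\eta^\ep_\s$ is $b^\ep_\s\xi_\s$ plus a
combination of vectors $\xi_\u$ for which $d^\ep(\u)$ is shorter than
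$d^\ep(\s)$, where
\[
\gamma^\ep_{\t^\ep_\lambda}(b^\ep_\s)^2=\pm\gamma^\ep_\s.
\]
In particular, the $\eta^\ep_\s$ form a basis of $V^\lambda$. Moreover,
$\deg\psi^+_{\s\t}=\deg\s+\deg\t$.
\end{Lemma}

\begin{proof}
Substitute $\psi_r=\phi_r+h_{r,r+1}$ in
$\psi^*_{d^\ep(\s)}=\psi_{r_p}\cdots\psi_{r_1}$ and expand. A term containing
some $h_{r,r+1}$ applies fewer than $p$ transpositions to $\t^\ep_\lambda$. The
remaining term gives $b^\ep_\s\xi_\s$, where $b^\ep_\s$ is the product of the
$\beta(A,B)$ over the $p$ steps in Lemma~\ref{comb}(c). The displayed formula
follows by applying Lemma~\ref{gamma}(b) at each step.

By \eqref{rankone}, the square of the $(\s,\t)$-entry of $\psi^+_{\s\t}$ on
$V^\lambda$ is $\pm\gamma^+_\s\gamma^+_\t$. This is a non-zero rational multiple
of $x^{\deg\s+\deg\t}$, so Proposition~\ref{semi} gives the degree.
\end{proof}

Let $G$ be the square matrix whose rows $(\s,\t)$ and columns $(\u,\v)$ are
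indexed by the pairs of standard tableaux of the same shape in $\Par$, and whose
entries are $\tau_n(\psi^+_{\s\t}\psi^-_{\v\u})$.

\begin{Proposition}\label{gram}
The matrix $G$ has entries in $\Z[x]$ and $\det G=\pm1$.
\end{Proposition}

\begin{proof}
The entries are in $\Z[x]$ by Proposition~\ref{trace}. Let $\s,\t$ have shape
$\lambda$ and let $\u,\v$ have shape~$\mu$. By Lemma~\ref{support}, the product
$\psi^+_{\s\t}\psi^-_{\v\u}$ kills $V^\nu$ unless $\lambda\unlhd\nu\unlhd\mu$.
So $G$ is block triangular, and only $V^\lambda$ contributes to the diagonal
block indexed by~$\lambda$. By \eqref{rankone} the entries of this block are
$CP_{\s\u}P_{\t\v}$, where
\[
C=\gamma^+_{\t^+_\lambda}\gamma^-_{\t^-_\lambda}/\sigma_\lambda
\qquad\text{and}\qquad
P_{\s\u}=(\eta^+_\s)^T\eta^-_\u.
\]
That is, the block is $C\cdot P\otimes P$. By Lemma~\ref{triangular},
$\det P=\prod_\s b^+_\s b^-_\s$. Writing $k=|\Std(\lambda)|$, the determinant of
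the block is therefore
\[
C^{k^2}(\det P)^{2k}
=\prod_{\s\in\Std(\lambda)}\bigl(C\,(b^+_\s b^-_\s)^2\bigr)^k
=\pm\prod_{\s\in\Std(\lambda)}
\Bigl(\frac{\gamma^+_\s\gamma^-_\s}{\sigma_\lambda}\Bigr)^k=\pm1,
\]
by Lemmas~\ref{triangular} and~\ref{gamma}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{image}]
Part (a) was proved above. The formula defining $\tau_n$ gives a $K$-linear form
on $M$. As $G$ is non-singular, the $\rho(\psi^+_{\s\t})$ are linearly
independent over~$K$. There are $\dim M$ of them, so they form a $K$-basis
of~$M$. Given $X\in\Rx$, write $\rho(X)=\sum r_{\s\t}\,\rho(\psi^+_{\s\t})$ with
$r_{\s\t}\in K$. The row vector $(r_{\s\t})G$ has entries
$\tau_n(X\psi^-_{\v\u})$, which lie in $\Z[x]$ by Proposition~\ref{trace}. By
Proposition~\ref{gram} the matrix $G$ is invertible over $\Z[x]$, so every
$r_{\s\t}$ lies in $\Z[x]$. This proves~(b).

By Lemma~\ref{support} and a dimension count, the $\rho(\psi^+_{\u\v})$ of shapes
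$\mu\rhd\lambda$ form a $K$-basis of
$M^{\rhd\lambda}=\bigoplus_{\mu\rhd\lambda}\operatorname{End}_K(V^\mu)$. Given
$X\in\Rx$ and $\t\in\Std(\lambda)$, write $X^*\eta^+_\t=\sum_\v r_\v\eta^+_\v$
with $r_\v\in K$. By \eqref{rankone} and Lemma~\ref{support},
\[
\rho(\psi^+_{\s\t}X)-\sum_{\v\in\Std(\lambda)}r_\v\,\rho(\psi^+_{\s\v})
\in M^{\rhd\lambda}\qquad\text{for all }\s\in\Std(\lambda).
\]
So the expansion of $\rho(\psi^+_{\s\t}X)$ in our $K$-basis of $M$ has the form
required by (C2). By (b), all of its coefficients lie in $\Z[x]$. This
proves~(c).
\end{proof}

\section{Integral Basis Theorem II: raising the level}

It remains to show that the $\psi_{\s\t}$ span $\R$. The algebra $\Rx$ does not
depend on the multicharge, and Theorem~\ref{image} holds for every multicharge.
In this section we apply it to a very long one.

\subsection{Faithfulness in a fixed degree}

\begin{Lemma}\label{faithful}
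Let $\bi\in I^n$ and $d\in\Z$, and suppose that each of $i_1,\dots,i_n$ occurs
at least $D=|d|+n^2$ times in the multicharge. Then $\rho$ is injective on the
degree $d$ component of $\Rx e(\bi)$.
\end{Lemma}

\begin{proof}
Let $X\ne0$ belong to this component. By Lemma~\ref{pbw} we can write
$X=\sum_w\psi_wp_we(\bi)$, where $p_w\in\Z[x,y_1,\dots,y_n]$ is homogeneous of
degree $d-\deg\psi_we(\bi)\le d+n(n-1)$. Choose $w$ of maximal length with
$p_w\ne0$. Since $\deg y_k=2$, every exponent of every $y_k$ in the non-zero
polynomial $p_w\prod_{r<k}(y_r-y_k)$ is less than $D$. So this polynomial does
not vanish identically on a product of $n$ subsets of $K$ of size at least~$D$.
Hence there are distinct nodes $N_k=(1,1,l_k)$, with $\kappa_{l_k}=i_k$, such
that $p_w(x_{N_1},\dots,x_{N_n})\ne0$.

Let $\s$ be the tableau with $\s(k)=N_k$. Its nodes lie in different components,
so every rearrangement of $\s$ is standard and every $\beta(N_r,N_k)$ is
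non-zero. By the maximality of $w$, the coefficient of $\xi_{\s w^{-1}}$ in
$X\xi_\s$ is $p_w(x_{N_1},\dots,x_{N_n})$ times a product of such $\beta$'s.
Thus $\rho(X)\ne0$.
\end{proof}

\subsection{Completion of the proof}

\begin{Proposition}\label{span}
The elements $\psi_{\s\t}$ span $\R$ over $\Z$.
\end{Proposition}

\begin{proof}
Let $X\in\Rx e(\bi)$ be homogeneous of degree $d$. It is enough to show that the
image of $X$ in $\R$ is in the span of the $\psi_{\s\t}$. Choose a multicharge
\[
\hat\kappa=(\kappa'_1,\dots,\kappa'_{\ell'},\kappa_1,\dots,\kappa_\ell)
\]
which satisfies the hypothesis of Lemma~\ref{faithful}, and call its first
$\ell'$ components \emph{new} and the others \emph{old}. Let $\hat\rho$ and
$\hat\psi^+_{\s\t}\in\Rx$ be the representation and the elements attached
to~$\hat\kappa$. For tableaux whose new components are empty we use the reduced
expressions already chosen.

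By Theorem~\ref{image}(b) there is a $\Z[x]$-linear combination $Y$ of the
$\hat\psi^+_{\s\t}$ such that $X-Y\in\ker\hat\rho$. This kernel is a graded
ideal. Each $\hat\psi^+_{\s\t}$ is homogeneous, and is either fixed or killed by
right multiplication by $e(\bi)$. So we may replace $Y$ by the degree $d$
component of $Ye(\bi)$. Lemma~\ref{faithful} now gives $X=Y$ in $\Rx$.

It remains to find the image in $\R$ of an element $\hat\psi^+_{\s\t}$ of
shape~$\lambda$. Suppose first that some new component of $\lambda$ is
non-empty. Then $\t^+_\lambda(1)$ lies in a new component. If $j$ is its
residue, then $\mathscr A^+_{\t^+_\lambda}(1)$ contains the first node of each
of the $(\Lambda,\alpha_j)$ old components of charge~$j$. So, at $x=0$, the
element $m^+_\lambda$ is a multiple of
$y_1^{(\Lambda,\alpha_j)}e(\res\t^+_\lambda)$, and $\hat\psi^+_{\s\t}$ maps to
zero in~$\R$.

Suppose instead that all new components of $\lambda$ are empty. They precede the
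nodes of $\lambda$, so they contribute nothing to the sets
$\mathscr A^+_{\t^+_\lambda}(k)$. Deleting them turns $\lambda$ into an element
of $\Par$, and $\hat\psi^+_{\s\t}$ maps to the corresponding $\psi_{\s\t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L=\rho(\Rx)$, for the original multicharge~$\kappa$. Since
$f_i(z)\equiv z^{(\Lambda,\alpha_i)}$ modulo~$x$, Theorem~\ref{image}(a) shows
that $\rho$ induces a ring homomorphism
\[
\R\longrightarrow L/xL.
\]
By Proposition~\ref{span} and Theorem~\ref{image}(b), it sends the spanning
family $\{\psi_{\s\t}\}$ to a $\Z$-basis. So it is an isomorphism, and (C1)
holds. Property (C2) is Theorem~\ref{image}(c) reduced modulo~$x$. Property (C3)
follows from Definition~\ref{psi} and Lemma~\ref{triangular}. Finally, the rank
of $\R$ is $\sum_{\lambda\in\Par}|\Std(\lambda)|^2=\ell^nn!$.
\end{proof}

\end{document}
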